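\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb,enumerate,xspace}

\newcommand{\logic}[1]{\ensuremath{\mathrm{#1}}\xspace}
\newcommand{\CTL}{\logic{CTL}}
\newcommand{\CTLp}{\logic{CTL^+}}
\newcommand{\CTLs}{\logic{CTL^*}}
\newcommand{\Hone}{\logic{H^1CTL}}
\newcommand{\Honep}{\logic{H^1CTL^+}}
\newcommand{\Hones}{\logic{H^1CTL^*}}
\newcommand{\HPs}{\logic{H^1PCTL^*}}
\newcommand{\HCTLp}{\logic{HCTL^+}}
\newcommand{\Texp}{\textbf{3EXPTIME}\xspace}
\newcommand{\E}{\mathrm{E}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\U}{\mathbin{\mathrm{U}}}
\newcommand{\Since}{\mathbin{\mathrm{S}}}
\newcommand{\Finf}{\overset{\infty}{\mathrm{F}}}
\newcommand{\dx}{{\downarrow}x\,}
\newcommand{\rt}{\mathrm{root}}
\newcommand{\atr}{@_{\rt}\,}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
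\newcommand{\RR}{\mathcal{R}}
\newcommand{\code}{\mathrm{code}}

\title{Short Proofs for the Hybrid Extension of \CTLp}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Kara, Weber, Lange and Schwentick proved that satisfiability for \Honep, the
extension of \CTLp by one node variable, is complete for triply exponential time,
and that no number of variables lets \CTLp express fairness. We give short proofs
of both theorems. The hardness reduction has three conjuncts, avoids the until
operator, and never checks that a model contains correct counters. The upper bound
needs only standard tree automata and covers past and fairness operators.
Inexpressibility follows from a diagonal argument on the full binary tree. The
exponential succinctness of \Honep over \Hone is obtained as well.
\end{abstract}

\section{Introduction}

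A formula of a branching-time logic such as \CTL moves down a computation tree and
cannot refer back to a node it has seen. Hybrid logics \cite{AC07} add this
ability. The binder $\dx$ stores the current node, the atom $x$ recognizes it, and
$\atr$ jumps to the root. For example, $\dx\atr\E\F(p\land\E\X x)$ says that the
parent of the current node satisfies $p$. Weber \cite{Web07,Web09} showed that
satisfiability for \CTL with one variable, called \Hone, is
\textbf{2EXPTIME}-complete, and that a second variable makes it nonelementary.

Kara, Weber, Lange and Schwentick \cite{KWLS09} turned to \CTLp, which allows
Boolean combinations of temporal operators under a path quantifier. They showed
that satisfiability for its one-variable extension \Honep is \Texp-complete, and
that \HCTLp, with any number of variables, cannot say that some path sees $p$
infinitely often. Kernberger and Lange \cite{KL18} later continued the study of
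the expressive power of such logics. The purpose of this paper is to prove the two
theorems of \cite{KWLS09} with much less work.

The largest saving is in the lower bound. The reduction in \cite{KWLS09} imposes
seventeen conditions, most of which force a model to carry two levels of counters
in a prescribed shape. We enforce no shape at all. We take a formula $J$ that can
express ``$x$ lies exactly $N$ steps below'', for a doubly exponential $N$, on
suitably labelled trees. On other trees $J$ may mean something else. We require
only that $J$ hold for one pair of nodes and pass from each pair to the next.
Every model then describes the computation of a machine on a tape of \emph{some}
length. This is enough, because a machine that rejects when it runs out of space
never accepts wrongly. Counters are needed only in the one model that we build
ourselves.

For the upper bound, \cite{KWLS09} uses sixteen rewriting rules and then Weber's
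result, which rests on pebble automata. We observe that all binders together
amount to a single universal quantifier in front of a \CTLs formula, which
ordinary tree automata can handle. For fairness, \cite{KWLS09} develops an
Ehrenfeucht-style game and a winning strategy on two families of trees. We instead
construct, from a formula $\varphi$, a tree that has a fair path exactly if it
falsifies $\varphi$.

Several ingredients are borrowed. The formula $J$ adapts the comparison of
positions in \cite{KWLS09}, where a path selects a node by ending in a copy of it;
this device goes back to \cite{VS85,JL03}. Colouring modulo three to avoid the
until operator is from \cite{WebCSL}. Measuring a fixed distance along a
computation is in the tradition of Stockmeyer's yardsticks \cite{Sto74}. Naming
binder subformulas by propositions is from \cite{Web07}, and our use of automata
is the usual one for quantified \CTLs \cite{LM14}. It is classical that the trees
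with a fair path are not weakly definable \cite{Rab70} and do not form a Borel set
(see \cite{Kec95,HMN09}); related limits of first-order logic are studied in
\cite{BDMMP26}. Lemma~\ref{lem:diag} is a direct proof of the non-Borel property,
in the spirit of Arnold's fixed-point diagonalization \cite{Arn99}.

Section~\ref{sec:def} fixes the logics and gives a normal form.
Section~\ref{sec:expr} treats fairness, Section~\ref{sec:sat} satisfiability, and
Section~\ref{sec:succ} succinctness. No result of \cite{KWLS09} or of
\cite{Web07,Web09} is used in the proofs.

\section{Definitions}\label{sec:def}

\subsubsection*{Tree logics.}
Trees are rooted, finite or infinite, and labelled with sets of propositions. The
root has depth $0$, and every node counts as its own ancestor. Paths lead downwards
and, unless said otherwise, are maximal. The state formulas $\varphi$ and path
formulas $\psi$ of \CTLs are given by
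\[
\varphi::=p\mid\neg\varphi\mid\varphi\land\varphi\mid\E\psi,
\qquad
\psi::=\varphi\mid\neg\psi\mid\psi\land\psi\mid\X\psi\mid\psi\U\psi,
\]
with the usual semantics; $\X\psi$ is false at the end of a finite path. We write
$\A\psi$ for $\neg\E\neg\psi$, $\F\psi$ for $\top\U\psi$, and $\G\psi$ for
$\neg\F\neg\psi$. A \emph{basic} path formula is $\X\varphi$ or
$\varphi\U\varphi'$ with state formulas $\varphi,\varphi'$. In \CTL, each $\E$ or
$\A$ is applied to a basic formula. In \CTLp, it is applied to a Boolean
combination of basic formulas and state formulas. A formula is \emph{$\U$-free} if
it uses $\U$ only through $\F$ and $\G$. The formula $\E\Finf p$ says that some
path contains infinitely many nodes labelled $p$. On trees without leaves this is
$\E\G\F p$.

\subsubsection*{Hybrid logics.}
The hybrid extensions add the state formulas $x$, $\rt$, $\dx\varphi$,
$@_x\varphi$ and $\atr\varphi$, for variables $x$. Formulas are evaluated at a node
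under an assignment of nodes to the variables. The atom $x$ holds only at the node
assigned to $x$, and $\rt$ only at the root. The formula $\dx\varphi$ assigns the
current node to $x$ and evaluates $\varphi$. The jumps $@_x\varphi$ and
$\atr\varphi$ evaluate $\varphi$ at the node of $x$ and at the root. A tree $\T$ is
a \emph{model} of $\varphi$ if $\varphi$ holds at the root with all variables
assigned to the root. The logics \Hone, \Honep and \Hones have one variable, and
\HCTLp has arbitrarily many.

The logic \HPs extends \Hones by two state formulas about the past. The formula
$\Y\varphi$ holds at $v$ if $v$ has a parent satisfying $\varphi$. The formula
$\varphi\Since\varphi'$ holds at $v$ if $\varphi'$ holds at some ancestor $u$ of
$v$ and $\varphi$ holds at all nodes after $u$ up to and including $v$. Fairness
operators are definable in \CTLs, so \HPs contains the extension of \Honep by past
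and fairness considered in \cite{KWLS09}.

\subsubsection*{Size and succinctness.}
The size $|\varphi|$ is the number of nodes of the syntax tree. A logic is
\emph{exponentially more succinct} than another if there is no $h\in2^{o(n)}$ such
that each of its formulas $\varphi$ has an equivalent of size at most
$h(|\varphi|)$ in the other.

\subsubsection*{Normal forms.}
The following normal form is used for the upper bounds in Sections~\ref{sec:sat}
and~\ref{sec:succ}. In it, $x$ is treated as a proposition. A labelling is
\emph{pointed} if it puts $x$ on exactly one node.

\begin{proposition}\label{prop:nf}
From $\varphi\in\HPs$ one can compute in polynomial time disjoint sets $\PP,\RR$
of fresh propositions, with $x\in\RR$, and a \CTLs formula $\Theta$ of size
$O(|\varphi|)$ such that the following holds. A tree is a model of $\varphi$ iff
it has a $\PP$-labelling for which every pointed $\RR$-labelling makes $\Theta$
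true at the root. If $\varphi\in\Hone$, then $\Theta\in\CTL$.
\end{proposition}

\begin{proof}
Replace $\varphi$ by $\dx\varphi$. Then replace, in this order, $@_x\psi$ by
$\atr\E\F(x\land\psi)$, $\atr\psi$ by $\top\Since(\rt\land\psi)$, and $\rt$ by
$\neg\Y\top$. For each subformula $\beta=\dx\psi$ put a proposition $p_\beta$ into
$\PP$. For each subformula $\gamma$ of the form $\Y\psi$ or $\psi\Since\chi$ put
$r_\gamma$ into $\RR$, and in the second case also $r_{\Y\gamma}$. Let $\psi^*$
result from $\psi$ by replacing the maximal subformulas of these three forms by
their propositions. Let $\Delta$ be the conjunction of the clauses
\begin{align*}
&\neg r\land\A\G\big((\psi^*\to\neg\E\X\neg r)\land(\neg\psi^*\to\neg\E\X r)\big)
 &&\text{for } r=r_{\Y\psi},\\
&\A\G\big(r_\gamma\leftrightarrow(\chi^*\lor(\psi^*\land r_{\Y\gamma}))\big)
 &&\text{for } \gamma=\psi\Since\chi,
\end{align*}
and put
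\[
\Theta=\Delta\to\Big(p_\varphi\land
 \bigwedge_{\beta=\dx\psi}\A\G\big(x\to(p_\beta\leftrightarrow\psi^*)\big)\Big).
\]
Fix a $\PP$-labelling. For each position of $x$, exactly one labelling with the
$r_\gamma$ satisfies $\Delta$, since the clauses define them subformula by
subformula, from the root downwards. As there is only one variable, the truth of
$\beta=\dx\psi$ does not depend on the assignment. Call $p_\beta$ \emph{correct} if
it holds exactly where $\beta$ does. If the propositions of all binder subformulas
of $\psi$ are correct, then $\psi^*$ agrees with $\psi$ under $\Delta$. In that
case the conjunct for $\beta$ holds for all positions of $x$ iff $p_\beta$ is
correct. By induction, $\Theta$ holds for all pointed $\RR$-labellings iff all
$p_\beta$ are correct and $p_\varphi$ holds at the root. \qed
\end{proof}

\section{Expressivity of \HCTLp}\label{sec:expr}

\begin{theorem}\label{thm:fair}
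No formula of \HCTLp is equivalent to $\E\Finf p$, even over labellings of the
full binary tree.
\end{theorem}

For $P\subseteq\{0,1\}^*$, let $\T_P$ be the tree with node set $\{0,1\}^*$ in
which $p$ holds on $P$ and no other proposition holds anywhere. A \emph{condition}
on $P$ is built inductively from the literals ``$s\in P$'' and ``$s\notin P$'', for
$s\in\{0,1\}^*$, by countable conjunctions and disjunctions. By De Morgan's laws,
conditions are closed under negation. Each condition has countably many
subconditions.

\begin{lemma}\label{lem:cond}
For every $\varphi\in\HCTLp$, node $v$ and assignment $\vec u$, the statement
$\T_P,v,\vec u\models\varphi$ is equivalent to a condition on $P$.
\end{lemma}

\begin{proof}
We use induction on $\varphi$. An atom gives a literal or a constant, Boolean
connectives are immediate, and binders and jumps only change $v$ and $\vec u$.

Let $\varphi=\E\psi$. Writing state formulas $\chi$ as $\bot\U\chi$, we may take
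$\psi$ to be a Boolean combination of basic formulas. A finite path $\sigma$ from
$v$ \emph{witnesses} $\X\chi$ if it has a second node and $\chi$ holds there. It
witnesses $\chi\U\chi'$ if $\chi'$ holds at one of its nodes and $\chi$ at all
earlier ones. Let $W(\sigma)$ be the set of basic formulas of this combination that
$\sigma$ witnesses. By induction, ``$W(\sigma)=I$'' is a condition for each set
$I$. Along an infinite path $W$ only grows, and its final value is the set of basic
formulas true on that path. Hence $\E\psi$ is equivalent to
\[
\bigvee_{I}\ \bigvee_{\sigma}\ \bigwedge_{n\ge0}\
\bigvee_{\tau\text{ extends }\sigma\text{ by }n\text{ nodes}} W(\tau)=I,
\]
where $I$ ranges over the sets that make $\psi$ true. Indeed, a path satisfying
$\psi$ has a prefix $\sigma$ from which on $W$ is constant. Conversely, if the
condition holds for $I$ and $\sigma$, then by monotonicity the extensions $\tau$
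with $W(\tau)=I$ form an infinite tree. K\"onig's lemma gives a path on which the
final value of $W$ is $I$. \qed
\end{proof}

\begin{lemma}\label{lem:diag}
For every condition $\Phi$ there is a set $P$ such that $\T_P\models\E\Finf p$ iff
$P$ satisfies $\Phi$.
\end{lemma}

\begin{proof}
List the subconditions as $\Phi_0=\Phi,\Phi_1,\ldots$, allowing repetitions. We
read a path $\pi\in\{0,1\}^\omega$ as claiming those $\Phi_i$ with $\pi_i=1$, and
consider the following requirements on $\pi$ and $P$:
\begin{itemize}
\item $\pi_0=1$;
\item for each literal $\Phi_i$: $\pi_i=0$ or $P$ satisfies $\Phi_i$;
\item for each conjunction $\Phi_i$ and each conjunct $\Phi_j$ of it: $\pi_i=0$ or
 $\pi_j=1$;
\item for each disjunction $\Phi_i$: $\pi_i=0$ or $\pi_j=1$ for some disjunct
 $\Phi_j$ of it.
\end{itemize}
A set $P$ satisfies $\Phi$ iff some $\pi$ meets all requirements. For one direction
claim exactly the true subconditions. For the other, induction shows that every
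claimed subcondition is true.

List the requirements as $R_1,R_2,\ldots$ Each is a disjunction of facts about a
single bit of $\pi$ or the membership of a single node in $P$. A node $s$, viewed
as a prefix of $\pi$, \emph{confirms} a requirement if one of these facts is true
and concerns a bit of $s$ or a node shorter than $s$. Let $c(s)$ be the largest
$k\le|s|$ such that $s$ confirms $R_1,\ldots,R_k$. This number depends only on $s$
and on the members of $P$ shorter than $s$. We can therefore define $P$ by
recursion on length:
\[
\varepsilon\notin P,\qquad sb\in P\iff c(sb)>c(s)\qquad(b\in\{0,1\}).
\]
Along any path $\pi$ the value $c$ never decreases, and it is unbounded iff $\pi$
meets all requirements. So $\pi$ visits $P$ infinitely often iff it meets all
requirements. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:fair}]
Let $\varphi\in\HCTLp$. By Lemma~\ref{lem:cond}, $\T_P\models\neg\varphi$ is a
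condition on $P$. Lemma~\ref{lem:diag} gives a tree $\T_P$ that satisfies
$\E\Finf p$ iff it satisfies $\neg\varphi$. \qed
\end{proof}

The binary trees on which $\varphi$ and $\E\Finf p$ disagree are definable in
monadic second-order logic. By Rabin's theorem that every nonempty such set
contains a regular tree \cite{Rab72}, the two formulas also disagree on the
unravelling of a finite transition system.

\section{Satisfiability of \Honep}\label{sec:sat}

\begin{theorem}\label{thm:hard}
Satisfiability is \Texp-hard for the $\U$-free formulas of \Honep.
\end{theorem}

We reduce from alternating machines whose tape is a queue of fixed length. A
\emph{queue machine} has a set $Q$ of states, each existential or universal, an
initial state $q_0$, an alphabet $\Gamma$ with a blank $\Box$, and transition sets
$\delta(q,a)\subseteq Q\times\Gamma$. The successors of a configuration
$(q,a_0\cdots a_k)$ are
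\[
(q',a_1\cdots a_kb)\qquad\text{for }(q',b)\in\delta(q,a_0).
\]
Inductively, an existential configuration is \emph{accepting} if some successor is,
and a universal one if all successors are. Put $C_k=(q_0,\Box^{k+1})$ for $k\ge1$.

\begin{lemma}\label{lem:queue}
Let $L\in\Texp$. From a word $y$ one can compute in polynomial time a queue machine
and a number $n$ in unary such that
\begin{enumerate}[(a)]
\item no $C_k$ has an infinite computation;
\item if some $C_k$ is accepting, then $y\in L$;
\item if $y\in L$, then $C_k$ is accepting for all $k\ge2^{2^n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since \Texp equals alternating doubly exponential space \cite{CKS81}, $L$ is
decided by an alternating one-tape Turing machine that halts on all branches, never
moves left of its first cell, and uses at most $2^{2^n}$ cells, with $n$ polynomial
in $|y|$. We store $y$ in its finite control and start it on a blank tape.

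The queue machine first replaces one blank by an end marker $\#$. It then uses the
queue as a circular tape with the head at the front, and rejects if the simulated
head reaches $\#$. Writing $b$ and moving right is one step. Writing $b$ and moving
left is done by the usual rotation (cf.\ \cite{NW06}). The machine removes $a_0$,
appends a marker $*$, and remembers $b$. Until $*$ is at the front, it removes a
symbol, appends the remembered one, and remembers the removed one. Now the queue is
$*\,b\,a_1\cdots a_{k-1}$ and $a_k$ is remembered, so the next step can treat $*$
as $a_k$. Thus the simulation from $C_k$ is exact, except that branches needing
more than $k$ cells reject. This gives (a)--(c). \qed
\end{proof}

For a formula $J$ with variable $x$, write $J(v,w)$ if $J$ holds at $v$ when $x$ is
assigned $w$.

\begin{lemma}\label{lem:J}
For each $n\ge1$ there are a number $N\ge2^{2^n}$ and a $\U$-free \Honep formula
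$J$ without binders and jumps, of size $O(n)$ and computable in time polynomial in
$n$, such that the following hold.
\begin{enumerate}[(a)]
\item In every tree, $J(v,w)$ implies that $v$ is a proper ancestor of $w$.
\item Every tree $\T$ not using the propositions of $J$ can be extended, by adding
 these propositions and attaching finitely many leaves to each node, so that
 $J(v,w)$ holds iff $v,w\in\T$ and $v$ is the ancestor of $w$ at distance $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=2^n$ and $N=3m2^m$. A depth $d$ lies in \emph{block} $\lfloor d/m\rfloor$
and in \emph{round} $\lfloor d/N\rfloor$. Its \emph{address} is $d\bmod3m$, and its
\emph{bit} is binary digit number $d\bmod m$ of $\lfloor d/m\rfloor$. So each block
spells out the $m$ lowest digits of its own number. Let $\code(d)$ be the pair of
address and bit; it has period $N$. Let the \emph{window} $I(d)$ consist of the
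depths from $d$ to the end of the next block. If $d$ and $e$ have the same address,
then
\begin{equation}\label{eq:window}
\code(I(d))\subseteq\code(I(e))\iff N\text{ divides }e-d .
\end{equation}
To see this, note that $I(e)$ is a translate of $I(d)$ and that the addresses in a
window are distinct. So the inclusion says that $\code(t)=\code(t+e-d)$ for all
$t\in I(d)$. If $N$ divides $e-d$, this holds by periodicity. Conversely, $I(d)$
contains a whole block, so these equalities imply that $2^m$ divides $(e-d)/m$. So
does $3$, and hence $N$ divides $e-d$.

We extend $\T$ as follows. At a node of depth $d$, the propositions
$o_0,\ldots,o_{n-1}$ give $d\bmod m$ in binary, one of $c_0,c_1,c_2$ gives the block
modulo $3$, one of $r_0,r_1,r_2$ gives the round modulo $3$, and $z$ gives the bit.
Thus $D=\{o_0,\ldots,o_{n-1},c_0,c_1,c_2\}$ describes the address, and $D\cup\{z\}$
the code. For each code in $\code(I(d))$ we attach to the node a leaf that carries
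only a marker $\ell$ and this code, written with primed copies $p'$ of the
$p\in D\cup\{z\}$. Define
\begin{align*}
\mathit{short}_c&=\neg(\F c_0\land\F c_1\land\F c_2),\qquad
\mathit{short}_r=\neg(\F r_0\land\F r_1\land\F r_2),\\
\mathit{listed}&=\E\Big[\F x\land\G(\ell\lor\E\F x)\land
  \bigwedge_{p\in D\cup\{z\}}(p\leftrightarrow\F p')\Big],\\
J_1&=\E\Big[\F x\land\mathit{short}_r\land
  \bigwedge_{p\in D}\big(p\leftrightarrow\F(x\land p)\big)\Big],\\
J_2&=\A\big[\mathit{short}_c\to\G(\E\F x\to\mathit{listed})\big],\\
J&=\neg x\land\neg\ell\land J_1\land J_2 .
\end{align*}
Part (a) follows from $\neg x$ and $\F x$. For (b), $J(v,w)$ implies $v\in\T$ by
$\neg\ell$, and then $w\in\T$, because $w$ must carry the same $c_i$ as $v$. So let
$v$ be a proper ancestor of $w$ in $\T$, and let $d<e$ be their depths.

A path can leave $\T$ at any node through an attached leaf. Hence $J_1$ says that
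$d$ and $e$ have the same address and that $e$ lies in the round of $d$ or the next
one. Assume this. Then $e\ge d+3m$, so $w$ has an ancestor at each depth in $I(d)$.
These are exactly the ancestors of $w$ that lie on a path from $v$ satisfying
$\mathit{short}_c$. At such a node $u$, the first two conjuncts of
$\mathit{listed}$ force the path to run to $w$ and then into a leaf attached to
$w$. The third says that this leaf carries the code of $u$. So $J_2$ says that
$\code(I(d))\subseteq\code(I(e))$. By \eqref{eq:window}, $J(v,w)$ holds iff $N$
divides $e-d$ and the rounds differ by at most one, that is, iff $e-d=N$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:hard}]
Let $L\in\Texp$. Given $y$, take the machine and $n$ from Lemma~\ref{lem:queue},
and $J$ and $N$ from Lemma~\ref{lem:J}. We use states and tape symbols as further
propositions. Let $J^-$ result from $J$ by replacing each $x$ by $\E\X x$. Since
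$\E\X x$ holds exactly at the parent of $x$, and $J$ has no binders or jumps, we
have in every tree
\[
J^-(v,w')\iff J(v,w)\qquad\text{whenever $w$ is the parent of $w'$.}
\]
Let $\mathit{next}_{q,a}$ be the disjunction, for existential $q$, or the
conjunction, for universal $q$, of the formulas $\E\X(q'\land b)$ with
$(q',b)\in\delta(q,a)$. The reduction outputs the conjunction $\varphi$ of
\begin{align*}
\mathit{init}&=\E\F\Big(q_0\land\dx\atr\big(J\land\A\G(\E\F x\to\Box)\big)\Big),\\
\mathit{link}&=\A\G\Big(\big(\textstyle\bigvee_{q\in Q}q\big)\to
  \dx\atr\A\G(J^-\to\E\X J)\Big),\\
\mathit{step}&=\A\G\bigwedge_{a\in\Gamma}\Big(\big(\dx\atr\E\F(J\land a)\big)\to
  \bigwedge_{q\in Q}(q\to\mathit{next}_{q,a})\Big).
\end{align*}

\paragraph{If $\varphi$ is satisfiable, then $y\in L$.}
Take any model. A node $w$ \emph{represents} $(q,a_0\cdots a_k)$ if $q$ holds at
$w$ and there are nodes $v_0,\ldots,v_k=w$, each the parent of the next, such that
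$a_i$ holds at $v_i$ and $J(v_0,w)$ holds. By $\mathit{init}$ and
Lemma~\ref{lem:J}(a), some node represents $C_k$ for some $k\ge1$.

Let $w$ represent $(q,a_0\cdots a_k)$. The node $v_0$ witnesses the premise of
$\mathit{step}$ for $a_0$, so $\mathit{next}_{q,a_0}$ holds at $w$. Consider a child
$w'$ of $w$ that satisfies $q'\land b$. We have $J^-(v_0,w')$, so $\mathit{link}$
gives a child $v$ of $v_0$ with $J(v,w')$. By Lemma~\ref{lem:J}(a), $v$ is an
ancestor of $w'$, and hence $v=v_1$. Thus $w'$ represents $(q',a_1\cdots a_kb)$.

It follows that a represented existential configuration has a represented
successor, and that all successors of a represented universal configuration are
represented. So a represented configuration that is not accepting has a successor
of the same kind. As $C_k$ has no infinite computation, it must be accepting. By
Lemma~\ref{lem:queue}(b), $y\in L$.

\paragraph{If $y\in L$, then $\varphi$ has a finite model.}
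Take a finite accepting computation tree for $C_N$. Label each of its nodes with
its state and the last symbol of its queue, and put a chain of $N$ nodes labelled
$\Box$ above its root. The queue of each configuration is then spelled by the $N+1$
nodes ending at that configuration. Extend this tree by Lemma~\ref{lem:J}(b). The
node of $C_N$ witnesses $\mathit{init}$. The formula $\mathit{link}$ holds because
$J$ means distance $N$. At a node carrying a state, the premise of $\mathit{step}$
holds exactly for the front symbol of the queue, and the computation tree provides
the required children. At all other nodes $\mathit{step}$ is vacuous. \qed
\end{proof}

If trees are required to have no leaves, replace each attached leaf by an infinite
chain with the same label. Nothing else changes. The reduction also yields formulas
with very high models, which we need in Section~\ref{sec:succ}.

\begin{corollary}\label{cor:deep}
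There are finitely satisfiable \Honep formulas $\varphi_n$ of size $O(n)$ all of
whose models have height at least $2^{2^{2^n}}$.
\end{corollary}

\begin{proof}
Take a deterministic Turing machine with $O(n)$ states and a fixed alphabet that
marks out $2^{2^n}$ cells, counts through all binary words of that length, and
accepts. It needs space $2^{2^{n+O(1)}}$. Its queue machine also has $O(n)$ states
and a fixed alphabet, so the reduction gives a formula of size $O(n)$ with a finite
model. In every model, the configurations of an accepting computation are
represented one after another along a path. \qed
\end{proof}

We turn to the upper bound. It uses two standard facts about nondeterministic
parity automata on labelled full binary trees.
\begin{description}
\item[(A)] From a \CTLs formula one can compute in doubly exponential time an
 automaton that accepts exactly its models among these trees \cite{KVW00,MS95}.
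\item[(B)] It is decidable in exponential time whether an automaton accepts all
 trees. (Dualize it, remove alternation \cite{MS95}, and test emptiness
 \cite{EJ99}.)
\end{description}

\begin{theorem}\label{thm:complete}
Satisfiability is \Texp-complete for \Honep, and for every logic between its
$\U$-free fragment and \HPs.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:hard} it suffices to decide satisfiability of
$\varphi\in\HPs$ in triply exponential time.

A satisfiable $\varphi$ has a countable model. Starting from the root of any model,
keep a child of each kept inner node. Also keep a witnessing path for each
subformula $\E\psi$ that holds at a kept node with $x$ at a kept node. The closure
under these rules is a countable subtree whose maximal paths are maximal in the
original tree. By induction, all subformulas retain their truth values on it.

Let $e$ be a fresh proposition. A full binary tree with $e$ at the root
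\emph{encodes} the tree formed by its $e$-nodes under the ancestor order. Every
countable tree has an encoding: hang the children of each node off a branch of
nodes without $e$. The maximal paths of the encoded tree are the sequences of
$e$-nodes on the paths that satisfy
\[
\mathit{good}=\G\big((e\land\E\X\E\F e)\to\X\F e\big).
\]
Take $\Theta$ from Proposition~\ref{prop:nf}, and obtain $\Theta'$ by replacing,
from the inside out, $\E\psi$ by $\E(\mathit{good}\land\psi)$, $\X\psi$ by
$\X(\neg e\U(e\land\psi))$, and $\psi\U\chi$ by $(e\to\psi)\U(e\land\chi)$. Then
$\Theta'$ has linear size, and it holds in an encoding iff $\Theta$ holds in the
encoded tree.

By (A), build an automaton for $\E\F(x\land e)\land\neg\Theta'$, and let it check
in addition that at most one node carries $x$. Project away the propositions in
$\RR$, which does not increase the number of states. Finally, let the automaton
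also accept all trees whose root lacks $e$. It now rejects exactly the encodings of
those $\PP$-labelled trees in which every pointed $\RR$-labelling satisfies
$\Theta$. By Proposition~\ref{prop:nf}, $\varphi$ is satisfiable iff the automaton
rejects some tree. Its size is doubly exponential, so (B) decides this in triply
exponential time. \qed
\end{proof}

For trees without leaves, add the conjunct $\A\G\E\X\top$ to $\varphi$.

The proof relies on $\dx$ being applied to state formulas only, as in the grammar
of \cite{KWLS09}. That paper lists \Hones as nonelementary, referring to
\cite{Web09}, where such a bound is shown for \CTLs with forgettable past. By
Theorem~\ref{thm:complete}, that bound does not carry over to this grammar.

\section{The Succinctness of \Honep w.r.t.\ \Hone}\label{sec:succ}

As in \cite{KWLS09}, which refines a method of Lange \cite{Lan08}, we compare the
heights of finite models. The bound for \Hone can be read off the normal form.

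\begin{theorem}\label{thm:shallow}
Every finitely satisfiable $\varphi\in\Hone$ has a finite model of height
$2^{2^{O(|\varphi|)}}$.
\end{theorem}

\begin{proof}
Take $\Theta\in\CTL$ from Proposition~\ref{prop:nf}, and a smallest finite
$\PP$-labelled tree in which all pointed $\RR$-labellings satisfy $\Theta$. Under an
$\RR$-labelling, the \emph{type} of a node is the set of state subformulas of
$\Theta$ that hold there. It is determined by the label of the node and the types
of its children. The \emph{profile} of $v$ is the set of pairs $(t,j)$ with
$j\in\{0,1\}$ such that some $\RR$-labelling of the subtree at $v$, with exactly
$j$ nodes carrying $x$, gives $v$ the type $t$. It is likewise determined by the
label of $v$ and the list of profiles of its children.

Suppose that $v$ has a proper descendant $w$ with the same profile. Replacing the
subtree at $v$ by the subtree at $w$ preserves the profile of the root. That profile
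determines whether all pointed labellings satisfy $\Theta$, so this contradicts
minimality. Hence the profiles along a path are distinct, and there are only
$2^{2^{O(|\varphi|)}}$ of them. \qed
\end{proof}

\begin{corollary}
\Honep is exponentially more succinct than \Hone.
\end{corollary}

\begin{proof}
If a \Hone formula of size $s$ is equivalent to the formula $\varphi_n$ of
Corollary~\ref{cor:deep}, then $2^{2^{O(s)}}\ge2^{2^{2^n}}$ by
Theorem~\ref{thm:shallow}. So $s=\Omega(2^n)$, while $|\varphi_n|=O(n)$. \qed
\end{proof}

\section{Conclusion}

We have reproved the complexity, inexpressibility and succinctness theorems of
\cite{KWLS09}. The remaining result there, that hybrid \CTL and hybrid \CTLp are
equally expressive, is an application of the translation of Emerson and Halpern
\cite{EH85} and was not needed. Two questions raised in \cite{KWLS09} are not
addressed by our arguments.
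\begin{itemize}
\item The translation from \Honep to \Hone has size $2^{O(n\log n)}$, whereas the
 lower bound above is $2^{\Omega(n)}$. Which is the true cost?
\item Does the game of \cite{KWLS09} characterize the expressive power of hybrid
 \CTL exactly?
\end{itemize}

\end{document}
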